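\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tU}{\widetilde U}
\newcommand{\tu}{\widetilde u}
\newcommand{\tv}{\widetilde v}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\bd}{\mathbf d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title[Stability of Navier--Stokes--Korteweg shocks]{A short proof of the
stability of weak viscous-dispersive shocks for the
Navier--Stokes--Korteweg equations}
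\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Kang, Kim and Lee proved that a weak viscous-dispersive shock of the
one-dimensional barotropic Navier--Stokes--Korteweg equations is
time-asymptotically stable up to a shift, without a zero-mass condition and
uniformly in the shock strength. We give a short, self-contained proof of their
theorem. It stays within the method of $a$-contraction with shifts, but uses no
auxiliary variable, no sharp Poincar\'e inequality and no singular perturbation
theory. One estimate for a linear system with constant coefficients yields local
existence, uniqueness and all higher-order bounds. The compression of the shock
is controlled by the Cauchy--Schwarz inequality and the fact that $\log 2<1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Korteweg \cite{K01} described capillarity by adding density gradients to the
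stress of a fluid, and Dunn and Serrin \cite{DS85} put this model on a
thermodynamic footing. For a barotropic fluid in one dimension, the resulting
Navier--Stokes--Korteweg (NSK) equations read, in mass coordinates,
\begin{equation}\label{NSK}
\begin{aligned}
&v_t-u_x=0,\qquad t>0,\quad x\in\R,\\
&u_t+p(v)_x=S[U]_x,\qquad
S[U]:=\mu(v)u_x-\kappa(v)v_{xx}-\tfrac12\kappa'(v)v_x^2 .
\end{aligned}
\end{equation}
The unknown $U=(v,u)$ consists of the specific volume $v>0$ and the velocity
$u$. We assume that $p,\mu,\kappa$ are smooth on $(0,\infty)$, with
\[
p'<0<p'',\qquad \mu>0,\qquad \kappa>0 .
\]
The system of \cite{HKKL} is the case in which $p$, $\mu$ and $\kappa$ are
positive multiples of $v^{-\gamma}$, $v^{-1}$ and $v^{-5}$, where $\gamma>1$.

We study solutions whose far-field states $U_\pm=(v_\pm,u_\pm)$ are joined by a
2-shock of the Euler system, that is, of \eqref{NSK} with $S=0$. This means that
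\begin{equation}\label{RH}
\delta:=v_+-v_->0,\qquad u_--u_+=\sigma\delta,\qquad
\sigma:=\sqrt{\frac{p(v_-)-p(v_+)}{\delta}} .
\end{equation}
The associated \emph{viscous-dispersive shock} is the smooth traveling wave
$\tU(x-\sigma t)=(\tv,\tu)(x-\sigma t)$ of \eqref{NSK} with
\begin{equation}\label{profile}
\tU(\pm\infty)=U_\pm,\qquad \tv(0)=\tfrac12(v_-+v_+).
\end{equation}

The classical energy proofs of shock stability, due to Matsumura and Nishihara
\cite{MN85} and Goodman \cite{G86}, work with the antiderivative of the
perturbation and so require it to have zero mass. Chen, He and Zhao \cite{CHZ15}
carried this approach over to the NSK equations. Han, Kang, Kim and Lee
\cite{HKKL} removed the zero-mass condition by the method of $a$-contraction with
shifts. This is a weighted form of the relative entropy method \cite{Da79,Di79},
created by Kang and Vasseur \cite{KV16,KV17,KV21} and applied to long-time
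behavior by Kang, Vasseur and Wang \cite{KVW23}.

Later work on Korteweg fluids treats composite waves \cite{HK25}, the outflow
problem \cite{HKO26}, contraction for large perturbations \cite{EKK26} and heat
conduction \cite{HK26}. Streamlined accounts of the method are available for the
Navier--Stokes equations \cite{HKL24} and for systems with a positive definite
viscosity matrix \cite{KMV26}. Neither of these two settings includes
\eqref{NSK}.

Our purpose is to give a short proof of the theorem of \cite{HKKL}. To specify
the class of solutions, put
\[
\cH:=H^2(\R)\times H^1(\R),\qquad
\cX_T:=C([0,T];\cH)\cap L^2(0,T;H^3(\R)\times H^2(\R)).
\]
A \emph{solution on $[0,T]$} is a pair $U$ satisfying \eqref{NSK}, with $v>0$ and
$U-\tU(\cdot-\sigma t)\in\cX_T$. A global solution is a solution on every
$[0,T]$.

\begin{theorem}[{\cite[Theorem 1.1]{HKKL}}]\label{thm:main}
Fix $U_+\in(0,\infty)\times\R$. There are $\delta_0,\e_0>0$ with the following
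property. Let $U_-$ satisfy \eqref{RH} with $\delta<\delta_0$, let $\tU$ be the
shock \eqref{profile}, and suppose that
\begin{equation}\label{data}
\sum_\pm\big(\|v_0-v_\pm\|_{L^2(\R_\pm)}+\|u_0-u_\pm\|_{L^2(\R_\pm)}\big)
+\|v_{0x}\|_{H^1(\R)}+\|u_{0x}\|_{L^2(\R)}<\e_0,
\end{equation}
where $\R_\pm=\{\pm x>0\}$. Then \eqref{NSK} has exactly one global solution $U$
with initial value $U_0=(v_0,u_0)$. There is also a Lipschitz function
$X\in C^1([0,\infty))$ such that
\[
U-\tU(\cdot-\sigma t-X(t))\in C([0,\infty);H^2(\R)\times H^1(\R))
\]
and
\begin{equation}\label{limits}
\lim_{t\to\infty}\sup_{x\in\R}\big|U(t,x)-\tU(x-\sigma t-X(t))\big|=0,\qquad
\lim_{t\to\infty}\dot X(t)=0 .
\end{equation}
\end{theorem}

\begin{remark}
The threshold $\e_0$ does not depend on $\delta$, so the perturbation may be much
larger than the shock. The extension to general $p,\mu,\kappa$ was announced in
\cite[Remark 1.2]{HKKL}. Existence and uniqueness of $\tU$ are proved below, as
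is local existence for \eqref{NSK}.
\end{remark}

\begin{remark}
The proof differs from that of \cite{HKKL} in three main respects.
\begin{enumerate}
\item In \cite{HKKL}, and still in \cite{HK26}, the system is enlarged by an
unknown equivalent to $v_x$, and the derivatives are bounded through several
coupled nonlinear estimates. We instead freeze the coefficients at $v_+$. Because
of the capillarity, the frozen system gains as many derivatives as the remainder
contains, and the whole remainder obeys one pointwise inequality. This replaces
the enlarged system and all the nonlinear higher-order estimates. It also gives
local well-posedness.
\item The proofs in \cite{HKKL,KVW23,KMV26} change variables to the unit interval
and apply the sharp Poincar\'e inequality of \cite{KV21}. We use the
Cauchy--Schwarz inequality in $x$. The only constant that matters is then the
area between the profile and the inviscid shock on each half-line. In suitable
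units this area tends to $\log2$ as $\delta\to0$, and any limit below $1$ would
do.
\item The profile is obtained from an invariant rectangle of a planar system,
in place of Fenichel's theory.
\end{enumerate}
\end{remark}

\begin{remark}
Several ideas are borrowed. The weighted relative entropy with a shift is due to
Kang and Vasseur, and weights that damp the transversal waves go back to
\cite{G86}. Our weight is an affine function of the profile with a slope
independent of $\delta$, as in Meng \cite{M25} and Kwon, Meng and Vasseur
\cite{KMV26}. This choice makes all cubic terms harmless. For scalar equations, a
non-sharp Poincar\'e inequality already sufficed in \cite{KV17}, and Barker,
Bronski, Hur and Yang \cite{BBHY} used the distance to the inviscid shock in a
stability criterion, through Bargmann's bound. The linear estimate is the usual
compensated energy estimate \cite{SK85}, and its smoothing effect for Korteweg
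fluids was exploited by Danchin and Desjardins \cite{DD01}. Phase-plane
constructions of dispersive shock profiles are classical; see \cite{BS85}.
\end{remark}

Section \ref{sec:prelim} states the properties of the profile and of the frozen
system. Section \ref{sec:apriori} deduces Theorem \ref{thm:main} from an a priori
estimate, which is proved in Sections \ref{sec:entropy} and \ref{sec:high}. The
profile is constructed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constants and notation}
We set
\begin{equation}\label{constants}
c:=\sqrt{-p'(v_+)},\quad \mu_+:=\mu(v_+),\quad \kappa_+:=\kappa(v_+),\quad
\beta:=\frac{p''(v_+)}{2c},\quad K:=\frac{16\beta}{c},
\end{equation}
and note that $\sigma=c+O(\delta)$. There is a single small parameter $\e$, and
\emph{we always assume that $\delta\le\e$}. The constants $C$, those implicit in
$O(\cdot)$, and the required smallness of $\e$ depend only on $v_+$ and on the
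functions $p,\mu,\kappa$.

We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\int$ for
$\int_\R\,dx$. For a pair $W=(\phi,\psi)$, let
\[
\bd W:=(\phi_x,\phi_{xx},\phi_{xxx},\psi_x,\psi_{xx}),\qquad
\|W\|_T^2:=\sup_{0\le t\le T}\|W\|_\cH^2+\int_0^T\|\bd W\|^2\,dt .
\]
With this norm $\cX_T$ is a Banach space.

\subsection{The viscous-dispersive shock}

\begin{lemma}\label{lem:profile}
If $\delta$ is small, there is exactly one traveling wave satisfying
\eqref{profile}. It has $\tu'=-\sigma\tv'$, and
\begin{gather}
0<\tv'\le C\delta^2,\qquad |\tv^{(k)}|\le C\tv'\quad(k=2,3,4),\label{pointwise}\\
\int_{\R_\pm}|\tv-v_\pm|\,d\xi\le\frac{3\mu_+}{4\beta}.\label{area}
\end{gather}
\end{lemma}

The proof is in Appendix \ref{app}. Since $\int\tv'=\delta$ and
$|\tv-v_\pm|\le\delta$, the lemma implies
\begin{equation}\label{L2profile}
\|\tU'\|_{H^3}^2\le C\delta^3,\qquad
\|\tU-U_\pm\|_{L^2(\R_\pm)}^2\le C\delta .
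\end{equation}

\subsection{The frozen system}
Let $\cL$ be the linearization of \eqref{NSK} at $U_+$:
\[
\cL(\phi,\psi):=\big(\phi_t-\psi_x,\ \
\psi_t-c^2\phi_x-\mu_+\psi_{xx}+\kappa_+\phi_{xxx}\big).
\]
Define the remainders
\[
R_0[U]:=S[U]-\mu_+u_x+\kappa_+v_{xx},\qquad
R_1[U]:=R_0[U]_x-(p'(v)+c^2)v_x .
\]
Then \eqref{NSK} is the equation $\cL U=(0,R_1[U])$.

\begin{lemma}\label{lem:remainder}
Let $\e$ be small, and let $U_i=(v_i,u_i)$ satisfy $|v_i-v_+|\le2\e$ and
$|\pa_xv_i|\le2\e$ for $i=1,2$. Put $W=(\phi,\psi)=U_1-U_2$. Then, pointwise,
\[
|R_j[U_1]-R_j[U_2]|\le C\e|\bd W|+C(|\phi|+|\phi_x|)\,|\bd U_2|,\qquad j=0,1.
\]
\end{lemma}

\begin{proof}
With $p,\mu,\kappa$ and their derivatives evaluated at $v$, we have
\begin{align*}
R_0[U]&=(\mu-\mu_+)u_x-(\kappa-\kappa_+)v_{xx}-\tfrac12\kappa'v_x^2,\\
R_1[U]&=(\mu-\mu_+)u_{xx}-(\kappa-\kappa_+)v_{xxx}+\mu'v_xu_x-2\kappa'v_xv_{xx}
-\big(\tfrac12\kappa''v_x^2+p'+c^2\big)v_x .
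\end{align*}
Thus $R_j[U]=B_j(v,v_x)\cdot\bd U$, where $B_j$ is smooth and $B_j(v_+,0)=0$.
The claim follows on writing the difference as
\[
B_j(v_1,\pa_xv_1)\cdot\bd W+
\big(B_j(v_1,\pa_xv_1)-B_j(v_2,\pa_xv_2)\big)\cdot\bd U_2 .\qedhere
\]
\end{proof}

By \eqref{pointwise} and $\|f\|_{L^\infty}\le\|f\|_{H^1}$, the hypothesis of
Lemma \ref{lem:remainder} holds for every pair within distance $\e$, in $\cH$, of
a translate of $\tU$.

\begin{lemma}\label{lem:linear}
Let $W_0\in\cH$ and $F\in L^2(0,T;H^1\times L^2)$, and put
\[
I:=\|W_0\|_\cH^2+\int_0^T\|F\|_{H^1\times L^2}^2\,dt .
\]
The problem $\cL W=F$, $W(0)=W_0$ has a unique solution $W=(\phi,\psi)\in\cX_T$.
With $C$ independent of $T$, it satisfies
\begin{align}
\|W\|_T^2&\le C\Big(I+\sup_{[0,T]}\|W\|^2+\int_0^T\|\psi_x\|^2\,dt\Big),
\label{lin-long}\\
\|W\|_T^2&\le CI\qquad\text{if }T\le1.\label{lin-short}
\end{align}
\end{lemma}

We prove this lemma in Section \ref{sec:high}, independently of the other
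results.

\section{A priori estimate and proof of Theorem \ref{thm:main}}\label{sec:apriori}

\subsection{Local existence}

\begin{proposition}\label{prop:local}
There is $C_1\ge1$ such that the following holds for all small $\e$. Let
$T\le1$, $x_0\in\R$ and $\overline U(t,x)=\tU(x-\sigma t-x_0)$. If
$\|U_0-\overline U(0)\|_\cH\le\e/C_1$, then there is exactly one solution $U$ on
$[0,T]$ with $U(0)=U_0$ and $\|U-\overline U\|_T\le\e$.
\end{proposition}

\begin{proof}
For $\|W\|_T\le\e$, let $\Phi(W)\in\cX_T$ solve
\[
\cL\Phi(W)=\big(0,R_1[\overline U+W]-R_1[\overline U]\big),\qquad
\Phi(W)(0)=U_0-\overline U(0).
\]
Since $\overline U$ solves \eqref{NSK}, the solutions in question are the pairs
$\overline U+W$ with $\Phi(W)=W$. On this ball, \eqref{L2profile} gives
$\|\bd(\overline U+W)\|_{L^2((0,T)\times\R)}\le C\e$. Hence Lemma
\ref{lem:remainder} and \eqref{lin-short} give
\[
\|\Phi(W_1)-\Phi(W_2)\|_T\le C\e\|W_1-W_2\|_T,\qquad
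\|\Phi(0)\|_T\le C\e/C_1 .
\]
For large $C_1$ and small $\e$, the map $\Phi$ is therefore a contraction of the
ball into itself.
\end{proof}

\subsection{The shift}
Let $U$ be a solution on $[0,T]$. For a shift $X(t)$, write
\[
\tU^X(t,x):=\tU(x-\sigma t-X(t)),\qquad V:=\tv(x-\sigma t-X(t)),\qquad
W=(\phi,\psi):=U-\tU^X .
\]
The function $V_x/\delta$ is a probability density. We denote the corresponding
mean and variance by
\[
\av f:=\frac1\delta\int V_xf,\qquad \Var f:=\av{f^2}-\av f^2 .
\]
We define $X$ by
\begin{equation}\label{shift}
\dot X=\frac K2\av{\psi-c\phi},\qquad X(0)=0 .
\end{equation}
The right-hand side equals
\[
\frac K{2\delta}\int_\R\tv'(\xi)\big[(u-cv)(t,\xi+\sigma t+X)
-(\tu-c\tv)(\xi)\big]\,d\xi .
\]
It is continuous in $t$ and uniformly Lipschitz in $X$, because $\tv'\in L^2$ and
$U_x\in C([0,T];L^2)$. So \eqref{shift} has a unique solution $X\in C^1([0,T])$.
By \eqref{L2profile} we have $W\in\cX_T$. Subtracting the equation of $\tU^X$
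from that of $U$ gives
\begin{equation}\label{Weq}
\cL W=F:=\big(\dot XV_x,\ R_1[U]-R_1[\tU^X]-\sigma\dot XV_x\big).
\end{equation}

\subsection{A priori estimate}
The dissipation is measured by
\[
G:=\int V_x|W|^2=\delta\av{|W|^2},\qquad \cD:=\|\bd W\|^2+G .
\]

\begin{proposition}\label{prop:apriori}
There is $C_0\ge1$ such that the following holds for all small $\e$ and all
$T>0$. If $U$ is a solution on $[0,T]$ with
\begin{equation}\label{small}
\sup_{[0,T]}\|W\|_\cH\le\e,
\end{equation}
then
\begin{equation}\label{apriori}
\sup_{[0,T]}\|W\|_\cH^2+\int_0^T\cD\,dt\le C_0^2\,\|U_0-\tU\|_\cH^2 .
\end{equation}
\end{proposition}

We record here the bounds used for all error terms. Assume \eqref{small}. From
\eqref{shift},
\begin{equation}\label{Xdot}
|\dot X|\le C\av{|W|}\le C\|W\|_{L^\infty}\le C\e,\qquad
\delta|\dot X|^2\le C\delta\av{|W|}^2\le CG .
\end{equation}
We also have $V_x\le C\delta^2$, $|\bd\tU^X|\le CV_x$ and
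$\|V_x\|_{H^1}^2\le C\delta^3$. Together with \eqref{Xdot} and Lemma
\ref{lem:remainder}, these give
\begin{equation}\label{errors}
\|V_xW\|+\|\dot XV_x\|_{H^1}+\|R_0[U]-R_0[\tU^X]\|+\|F\|_{H^1\times L^2}
\le C\e\sqrt\cD .
\end{equation}

\subsection{Global existence and uniqueness}
Fix $\e$ so small that Propositions \ref{prop:local} and \ref{prop:apriori} hold.
By \eqref{data} and \eqref{L2profile},
$\|U_0-\tU\|_\cH\le C(\e_0+\sqrt{\delta_0})$. We choose $\e_0$ and
$\delta_0\le\e$ so that
\[
C_0\|U_0-\tU\|_\cH\le\frac{\e}{2C_1}.
\]
Let $U$ be any solution with these data on an interval $[0,T]$. As long as
\eqref{small} holds, \eqref{apriori} improves it to $\|W\|_\cH\le\e/(2C_1)$. By
continuity, this bound and \eqref{apriori} hold on all of $[0,T]$. Proposition
\ref{prop:local}, started at time $T$ from the translate $\tU^X(T,\cdot)$, then
extends $U$ to $[0,T+1]$. Starting from $T=0$, we obtain a global solution, which
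satisfies \eqref{small} and \eqref{apriori} with $T=\infty$. In particular
$W\in C([0,\infty);\cH)$, and $X$ is Lipschitz by \eqref{Xdot}.

Suppose that two solutions agree up to a time $t_0\ge0$, and let
$\overline U=\tU(x-\sigma t-X(t_0))$. For each of them, the $\cX$-norm of
$U-\overline U$ on $[t_0,t_0+\tau]$ tends to $\|W(t_0)\|_\cH\le\e/(2C_1)$ as
$\tau\to0$. By Proposition \ref{prop:local} they agree on $[t_0,t_0+\tau]$ for
some $\tau>0$. Hence the solution is unique.

\subsection{Time-asymptotic behavior}
By \eqref{Weq} and \eqref{errors}, $\|W_t\|^2\le C\cD$. The function
$N(t):=\|W_x\|^2$ therefore satisfies
\[
N\le\cD,\qquad |\dot N|\le2\|W_{xx}\|\,\|W_t\|\le C\cD .
\]
Since $\cD\in L^1(0,\infty)$, it follows that $N(t)\to0$. Thus
$\|W\|_{L^\infty}^2\le2\|W\|\,\|W_x\|\to0$, and $\dot X\to0$ by \eqref{Xdot}.
This is \eqref{limits}. To finish the proof of Theorem \ref{thm:main}, it remains
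to establish Proposition \ref{prop:apriori} and Lemmas \ref{lem:profile} and
\ref{lem:linear}.

\section{The weighted relative entropy estimate}\label{sec:entropy}

In this section we assume \eqref{small} and prove the following bound.

\begin{lemma}\label{lem:L2}
We have
\[
\sup_{[0,T]}\|W\|^2+\int_0^T\big(\|\psi_x\|^2+G\big)\,dt
\le C\|W(0)\|_\cH^2+C\e\int_0^T\cD\,dt .
\]
\end{lemma}

\subsection{The weight and the entropy identity}
Define the weight, the relative entropy and the energy by
\[
a:=1+K(V-v_-),\qquad
\eta:=\frac{\psi^2}2-\int_V^v\big(p(s)-p(V)\big)\,ds,\qquad
E:=\int\Big(a\eta+\frac{\kappa_+}2\phi_x^2\Big).
\]
Then $E$ is comparable to $\|W\|^2+\|\phi_x\|^2$. We also put
\[
z:=\psi+c\phi,\qquad m:=\av{\psi-c\phi}.
\]
The weight will damp $z$, and the shift will damp $m$.

\begin{lemma}\label{lem:identity}
For almost every $t$ we have $\dot E=\cB-\cG+O(\e\cD)$, where
\[
\cB:=\beta\delta\av{(c\phi)^2},\qquad
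\cG:=\mu_+\|\psi_x\|^2+8\beta\delta\big(\av{z^2}+m^2\big).
\]
\end{lemma}

\begin{proof}
Let $\pi:=p(v)-p(V)$, $p(v|V):=\pi-p'(V)\phi$ and $\Sigma:=S[U]-S[\tU^X]$. In
divergence form, \eqref{Weq} is
\[
\phi_t=\psi_x+\dot XV_x,\qquad \psi_t+\pi_x=\Sigma_x-\sigma\dot XV_x .
\]
Here $W_t\in L^2(0,T;H^1\times L^2)$ and $\Sigma\in L^2(0,T;H^1)$, which
justifies the computations below. We have
$\eta_t=\psi\psi_t-\pi\phi_t-p(v|V)V_t$ and $V_t=-(\sigma+\dot X)V_x$. Hence
\[
\eta_t+(\pi\psi)_x=\psi\Sigma_x-\dot XV_x(\pi+\sigma\psi)
+(\sigma+\dot X)V_x\,p(v|V).
\]
Multiply by $a$ and integrate, using $a_x=KV_x$ and $a_t=-(\sigma+\dot X)KV_x$.
This gives $\dot E=I_1+I_2+I_3$, where
\begin{align*}
I_1&:=-\int(a\psi)_x\Sigma-\kappa_+\int\phi_{xx}(\psi_x+\dot XV_x),\\
I_2&:=-\dot X\int aV_x(\pi+\sigma\psi),\\
I_3&:=\int V_x\Big[(\sigma+\dot X)\big(a\,p(v|V)-K\eta\big)+K\pi\psi\Big].
\end{align*}

By \eqref{errors} and $a=1+O(\e)$, each of the three functions
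\[
(a\psi)_x-\psi_x,\qquad \Sigma-(\mu_+\psi_x-\kappa_+\phi_{xx}),\qquad \dot XV_x
\]
has $L^2$-norm $O(\e\sqrt\cD)$. The two terms $\kappa_+\int\psi_x\phi_{xx}$ in
$I_1$ cancel, and we are left with
\[
I_1=-\mu_+\|\psi_x\|^2+O(\e\cD).
\]

Next, both $\sigma$ and $\sigma+\dot X$ equal $c+O(\e)$. Since $v$ and $V$ lie
within $2\e$ of $v_+$, Taylor's formula gives
\[
\pi=-c^2\phi+O(\e|\phi|),\qquad p(v|V)=c\beta\phi^2+O(\e\phi^2),\qquad
\eta=\tfrac12(\psi^2+c^2\phi^2)+O(\e\phi^2).
\]
Insert these expansions, and use \eqref{shift}, \eqref{Xdot} and $cK/2=8\beta$.
We find
\begin{align*}
I_2&=-c\delta\dot Xm+O\big(\e\delta|\dot X|\av{|W|}\big)
=-8\beta\delta m^2+O(\e G),\\
I_3&=\delta\Big\langle\beta c^2\phi^2
-\frac{cK}2\big(\psi^2+c^2\phi^2+2c\phi\psi\big)\Big\rangle+O(\e G)
=\cB-8\beta\delta\av{z^2}+O(\e G).\qedhere
\end{align*}
\end{proof}

\subsection{Control of the bad term}

\begin{lemma}\label{lem:coercive}
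We have $\cB\le\frac78\cG$.
\end{lemma}

\begin{proof}
Fix $t$, and translate $x$ so that $V=\tv$. For $\pm x>0$, the Cauchy--Schwarz
inequality gives $|\psi(x)-\psi(0)|^2\le|x|\,\|\psi_x\|_{L^2(\R_\pm)}^2$. By
Fubini's theorem, $\int_{\R_\pm}|x|\tv'\,dx=\int_{\R_\pm}|\tv-v_\pm|\,dx$. The
variance is at most the mean square distance to any constant, so \eqref{area}
yields
\begin{equation}\label{variance}
\beta\delta\Var\psi\le\beta\int\tv'\,|\psi-\psi(0)|^2
\le\frac34\mu_+\|\psi_x\|^2 .
\end{equation}
Now $c\phi=z-\psi$ and $2\av{c\phi}=\av z-m$. By Young's inequality,
\begin{align*}
\av{(c\phi)^2}=\Var(z-\psi)+\tfrac14\big(\av z-m\big)^2
&\le\tfrac76\Var\psi+7\Var z+\tfrac12\av z^2+\tfrac12m^2\\
&\le\tfrac76\Var\psi+7\big(\av{z^2}+m^2\big).
\end{align*}
Multiply by $\beta\delta$ and apply \eqref{variance}. Since
$\frac76\cdot\frac34=\frac78$, the claim follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:L2}}
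The two preceding lemmas give $\dot E+\frac18\cG\le C\e\cD$. Since
$\psi=z-c\phi$, we also have
\[
G\le C\big(\cB+\delta\av{z^2}\big)\le C\cG,\qquad\text{and so}\qquad
\|\psi_x\|^2+G\le C\cG .
\]
Integration in time proves the lemma.\qed

\section{Estimate of the derivatives}\label{sec:high}

\subsection{Proof of Lemma \ref{lem:linear}}
Write $F=(f,h)$ and $A:=c^2-\kappa_+\pa_x^2$. The system is
\[
\phi_t=\psi_x+f,\qquad \psi_t=A\phi_x+\mu_+\psi_{xx}+h .
\]
Suppose first that the Fourier transforms in $x$ of $W_0$ and $F$ are supported
in a fixed bounded interval. On such functions $\pa_x$ is a bounded operator, so
the system is a linear ordinary differential equation. It has a unique solution
with this Fourier support, which lies in $H^1(0,T;H^k)$ for every $k$.
Integration by parts gives, for $j=0,1$,
\begin{multline}\label{energy}
\frac12\frac d{dt}\Big(\|\pa_x^j\psi\|^2+c^2\|\pa_x^j\phi\|^2
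+\kappa_+\|\pa_x^{j+1}\phi\|^2\Big)+\mu_+\|\pa_x^{j+1}\psi\|^2\\
=\int\Big(h\,(-\pa_x^2)^j\psi+\pa_x^jf\,A\pa_x^j\phi\Big),
\end{multline}
and also
\begin{equation}\label{cross}
\|A\phi_x\|^2=\frac d{dt}\int\psi A\phi_x-\int(\mu_+\psi_{xx}+h)A\phi_x
+\int\Big(c^2\psi_x(\psi_x+f)+\kappa_+\psi_{xx}(\psi_{xx}+f_x)\Big).
\end{equation}
Let $J:=\sup_{[0,T]}\|W\|^2+\int_0^T\|\psi_x\|^2dt$. For $j=1$, the right-hand
side of \eqref{energy} is at most $C\|F\|_{H^1\times L^2}\|\bd W\|$. Hence
\[
\sup_{[0,T]}\|W\|_\cH^2+\int_0^T\|\psi_x\|_{H^1}^2\,dt
\le C\big(I+\sqrt I\,\|W\|_T+J\big).
\]
In \eqref{cross} we use $\|\phi_x\|_{H^2}\le C\|A\phi_x\|$, the bound
$|\int\psi A\phi_x|=|\int\psi_xA\phi|\le C\|W\|_\cH^2$, and Young's inequality.
This gives
\[
\int_0^T\|\phi_x\|_{H^2}^2\,dt
\le C\Big(I+\sup_{[0,T]}\|W\|_\cH^2+\int_0^T\|\psi_x\|_{H^1}^2\,dt\Big).
\]
Therefore $\|W\|_T^2\le C(I+\sqrt I\,\|W\|_T+J)$, which implies
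\eqref{lin-long}. If $T\le1$, then \eqref{energy} with $j=0$ gives
$J\le C(I+\sqrt I\,\|W\|_T)$, and \eqref{lin-short} follows.

For general data, truncate to the frequencies in $[-n,n]$. By \eqref{lin-short},
applied on finitely many consecutive time intervals, the corresponding solutions
form a Cauchy sequence in $\cX_T$. The limit is a solution and satisfies both
estimates. It is unique because truncation commutes with $\cL$.\qed

\subsection{Proof of Proposition \ref{prop:apriori}}
Apply \eqref{lin-long} to \eqref{Weq}. By \eqref{errors},
$I\le\|W(0)\|_\cH^2+C\e^2\int_0^T\cD\,dt$. Lemma \ref{lem:L2} bounds the other
two terms on the right of \eqref{lin-long}, and it also bounds $\int_0^TG\,dt$.
Thus
\[
\sup_{[0,T]}\|W\|_\cH^2+\int_0^T\cD\,dt=\|W\|_T^2+\int_0^TG\,dt
\le C\|W(0)\|_\cH^2+C\e\int_0^T\cD\,dt .
\]
For small $\e$ the last term is absorbed on the left. Since $W(0)=U_0-\tU$, this
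proves \eqref{apriori}.\qed

\appendix

\section{Proof of Lemma \ref{lem:profile}}\label{app}

We omit the tildes. The first equation of \eqref{NSK} forces
$u=u_--\sigma(v-v_-)$. The second equation is then the derivative of
\begin{equation}\label{ode}
\kappa(v)v''+\tfrac12\kappa'(v)(v')^2+\sigma\mu(v)v'=g(v),\qquad
g(v):=p(v_-)-\sigma^2(v-v_-)-p(v).
\end{equation}
The function $g$ is strictly concave and vanishes at $v_\pm$. On $[v_-,v_+]$, the
error formula for linear interpolation and Rolle's theorem give
\begin{equation}\label{g}
g(v)=\big(c\beta+O(\delta)\big)(v-v_-)(v_+-v),\qquad g'(v)=O(\delta).
\end{equation}

\medskip\noindent$\bullet$ (Existence):
We look for a solution of the form $v'=rg(v)$. Then $v''=(r'+r^2g')g$, so
\eqref{ode} holds whenever $(v,r)$ solves
\begin{equation}\label{planar}
v'=rg(v),\qquad
\kappa(v)r'=1-\sigma\mu(v)r-\big(\kappa g'+\tfrac12\kappa'g\big)(v)\,r^2 .
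\end{equation}
On the rectangle
\[
\mathcal R:=\big\{(v,r):\ v_-\le v\le v_+,\ \ |c\mu_+r-1|\le\sqrt\delta\big\},
\]
the second equation reads $\kappa(v)r'=1-c\mu_+r+O(\delta)$. For small $\delta$,
the vector field therefore points strictly inward on the two sides
$c\mu_+r=1\pm\sqrt\delta$. The lines $v=v_\pm$ are invariant. Hence $\mathcal R$
is forward invariant, and by \eqref{g},
\begin{equation}\label{logistic}
v'=\big(1+O(\sqrt\delta)\big)\frac\beta{\mu_+}(v-v_-)(v_+-v)
\qquad\text{in }\mathcal R .
\end{equation}

For $n\ge3$, let $(v_n,r_n)$ be the forward solution starting from
$(v_-+\delta/n,\,1/(c\mu_+))$. By \eqref{logistic}, $v_n$ increases to $v_+$.
Translate it so that $v_n(0)=\frac12(v_-+v_+)$. Its starting point then tends to
$\xi=-\infty$, because $(\log(v_n-v_-))'\le C$. Along a subsequence, $r_n(0)$
converges to some $r_0$. By continuous dependence, the solution with value
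$(\frac12(v_-+v_+),r_0)$ at $\xi=0$ stays in $\mathcal R$ for all $\xi\in\R$. By
\eqref{logistic}, it satisfies $0<v'\le C\delta^2$ and $v(\pm\infty)=v_\pm$.

\medskip\noindent$\bullet$ (Estimates):
Differentiating \eqref{planar} repeatedly shows that $v^{(k)}$ is $g(v)$ times a
smooth function of $(v,r)$. For each $k$, this function is bounded on
$\mathcal R$ uniformly in $\delta$. Since $g(v)\le Cv'$, we obtain
\eqref{pointwise}. By \eqref{logistic},
\[
\int_0^\infty(v_+-v)\,d\xi
=\big(1+O(\sqrt\delta)\big)\frac{\mu_+}\beta\int_0^\infty\frac{v'}{v-v_-}\,d\xi
=\big(1+O(\sqrt\delta)\big)\frac{\mu_+}\beta\log2 .
\]
The same computation applies on $\R_-$. As $\log2<\frac34$, this proves
\eqref{area}.

\medskip\noindent$\bullet$ (Uniqueness):
Any profile solves \eqref{ode} with $g+\lambda$ in place of $g$, for some
constant $\lambda$. Put $y:=\int_{v_-}^v\sqrt{\kappa}$ and
$b:=\sigma\int_{v_-}^v\mu/\sqrt\kappa$, so that
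$(y'+b)'=(g(v)+\lambda)/\sqrt{\kappa(v)}$. Integrate twice over $[\xi,\xi+s]$.
Since $y$, $b$ and $g(v)$ vanish at $-\infty$, we get
\[
sy'(\xi)+\frac{\lambda s^2}{2\sqrt{\kappa(v_-)}}\longrightarrow0
\quad\text{as }\xi\to-\infty,\qquad\text{for every }s>0 .
\]
Hence $\lambda=0$ and $v'(-\infty)=0$.

Because $g'(v_-)>0$, the point $(v,v')=(v_-,0)$ is a saddle of \eqref{ode}. The
profile must be one of the two branches of its unstable manifold, and one branch
is the orbit constructed above. On the other, $v<v_-$ and $v'<0$ near
$\xi=-\infty$. At a first zero of $v'$ we would have $\kappa(v)v''=g(v)<0$, which
is impossible. So $v$ keeps decreasing on that branch and cannot tend to $v_+$.
The profile is thus unique up to translation, and \eqref{profile} fixes the
translation.\qed

\end{document}
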